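# Asymptotics of the Cylindrical Toda Determinants for Symbols with General Zeros and with a Gap

Claude

*Autonomous unpublished manuscript*

## I. Introduction

We consider the cylindrical Toda system
$$q_k''+t^{-1}q_k'=4\,(e^{q_k-q_{k-1}}-e^{q_{k+1}-q_k})\qquad(k\in\mathbf Z).$$
Widom [W1] showed that it is solved by $q_k=\log\det(I+K_k)-\log\det(I+K_{k-1})$, where $K_k$ acts on $L^2(\mathbf R^+)$ with kernel
$$\int\frac{e^{-t[(1-\omega)u+(1-\omega^{-1})u^{-1}]}}{-\omega u+v}\,\omega^k\,d\rho(\omega).\tag{1.1}$$
Here $\rho$ is a finite complex measure with compact support in $\mathcal D=\{\operatorname{Re}\omega<1,\ \operatorname{Re}\omega^{-1}<1\}$. The behavior of $\det(I+K_0)$ as $t\to0+$ is governed by the symbol
$$\sigma(\xi)=1+\frac{\pi}{\cosh\pi\xi}\int(-\omega)^{-1/2-i\xi}\,d\rho(\omega).\tag{1.2}$$

If $\sigma$ has no real zeros and has index zero, Tracy and Widom [TW] proved that $\det(I+K_0)\sim b\,t^a$, with $a=-\pi^{-1}\int\log\sigma$. In [W2] Widom allowed one double zero and found an extra factor $\log t^{-1}$, together with the lower-order terms. For periodic solutions more has been found since. Guest, Its and Lin [GIL1, GIL2] studied the global tt\*-Toda solutions, including resonant ones in low rank, and Gavrylenko, Grassi and Hao [GGH] related the determinants to Nekrasov series. In all of this work the symbol is analytic.

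Here we treat symbols whose modulus is subject only to Szegő's condition. We then go beyond that condition, to symbols which vanish on a whole interval.

To obtain such symbols we allow $\rho$ unbounded support. Throughout, $\rho=\rho_0+\rho_1$, where $\rho_0$ is as above and
$$\int f\,d\rho_1=\int_{-\infty}^{\infty}f(-e^x)\,e^{x/2}\,r(x)\,dx$$
for some $r\in L^2(\mathbf R)$ with bounded Fourier transform. The contribution of $\rho_1$ to the integral in (1.2) is $\int e^{-ix\xi}r(x)\,dx$, in the $L^2$ sense. We show in §II that these measures still give Toda solutions. The function $\kappa=\sigma-1$ is bounded and decays exponentially, and on a bounded set it may be any bounded measurable function.

Set
$$\alpha=\log t^{-1},\qquad\theta(\xi)=\arg\Gamma(\tfrac12+i\xi),$$
and let $W_\alpha(\sigma)$ be the truncated Wiener–Hopf operator on $L^2(-\alpha,\alpha)$ with symbol $\sigma$. Call $\sigma$ *admissible* if it is bounded, $\kappa$ is integrable and tends to $0$ at infinity, $\log|\sigma|$ is locally integrable, and
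$$\sigma=|\sigma|\,e^{i(\vartheta_0+\vartheta_1)},\qquad\vartheta_0\in C_0(\mathbf R),\quad\|\vartheta_1\|_\infty<\pi/2,\tag{1.3}$$
with $\vartheta_0,\vartheta_1$ real. Then $\log\sigma=\log|\sigma|+i(\vartheta_0+\vartheta_1)$ is integrable. The symbols of [W2], regular and singular, are admissible with $\vartheta_1=0$. An admissible symbol may also have jumps and infinitely many zeros, of fractional or infinite order.

**Theorem 1.** *If the symbol (1.2) is admissible, then as $t\to0+$*
$$\det(I+K_0)\sim\det W_\alpha(\sigma)\,\exp\Big\{\frac1\pi\int_{-\infty}^\infty\theta'(\xi)\log\sigma(\xi)\,d\xi\Big\}.\tag{1.4}$$
*If instead $\sigma\ge0$ and $\log\sigma$ is not integrable, then $\det(I+K_0)=O(t^N)$ for every $N$.*

For one double zero, (1.4) is the first-order formula of [W2]. More generally, suppose the symbol (1.2) has the Fisher–Hartwig form
$$\sigma(\xi)=\tau(\xi)\prod_j\Big(\frac{\xi-\xi_j}{\xi-\xi_j+i}\Big)^{\gamma_j+\beta_j}\Big(\frac{\xi-\xi_j}{\xi-\xi_j-i}\Big)^{\gamma_j-\beta_j},\tag{1.5}$$
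with finitely many distinct real $\xi_j$, $\gamma_j\ge0$ and $|\operatorname{Re}\beta_j|<\frac12$. Assume $\tau$ has index zero and is analytic, nonzero and $1+O(1/\xi)$ in a neighborhood of $\mathbf R$. Kozlowski [Ko, Theorem 1.1], extending [BW], proved that
$$\det W_\alpha(\sigma)\sim C(\sigma)\,e^{-a\alpha}\,\alpha^{\sum(\gamma_j^2-\beta_j^2)},\qquad a=-\frac1\pi\int\log\sigma,$$
with an explicit constant $C(\sigma)\ne0$. These symbols are admissible, since the jumps of their arguments are less than $\pi$. Hence
$$\det(I+K_0)\sim C(\sigma)\,e^{\frac1\pi\int\theta'\log\sigma}\;t^a\,(\log t^{-1})^{\sum(\gamma_j^2-\beta_j^2)}.\tag{1.6}$$
We use this to construct, for every real $p\in(0,2)$, a Toda solution for which $e^{q_0}$ behaves like a power of $t$ times $(\log t^{-1})^p$.

The next result makes no assumption on the zeros and is uniform in the symbol. Write $\kappa=\kappa_1\kappa_2$ with $\kappa_2=|\kappa_1|=|\kappa|^{1/2}$, and let $\det(I+\kappa T)$ stand for $\det(I+\kappa_1T\kappa_2)$. Let $S^0$ be the operator on $L^2(\mathbf R)$ with kernel
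$$S^0(\xi,\eta)=\frac{\sin\big(\alpha(\xi-\eta)+\theta(\xi)-\theta(\eta)\big)}{\pi(\xi-\eta)}.$$
This is a generalized sine kernel of the kind studied, for regular analytic symbols, in [KKMST].

**Theorem 2.** *If $\sigma\ge0$, then for all $t>0$ we have $\det(I+K_0)>0$ and*
$$\Big|\frac{\det(I+\kappa S^0)}{\det(I+K_0)}-1\Big|\le e^{2\|\kappa\|_\infty\,d(t)}-1,\qquad d(t)=\sum_{j\ge0}\frac{t^{2j+1}}{(2j+1)\,j!^2}.$$

The last result describes a gap.

**Theorem 3.** *Let $\tau>0$ be the symbol of a compactly supported measure, possibly zero, and let $b\,t^a$ be the asymptotics of its determinant. Let $\sigma=0$ on $J=[\xi_0-R,\xi_0+R]$, $R>0$, and $\sigma=\tau$ elsewhere. Define $\psi$ and $\psi_k$ by*
$$\psi(\xi)=\theta(\xi)+\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{\log\tau(\eta)}{\xi-\eta}\,d\eta,\qquad\psi(\xi_0+R\cos\varphi)=\sum_{k\ge0}\psi_k\cos k\varphi.$$
*Then the determinant with symbol $\sigma$ satisfies*
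$$\det(I+K_0)\sim b'\,t^{a+R\psi_1}\,(\log t^{-1})^{-1/4}\,\exp\{-\tfrac12R^2\log^2t\},$$
*where, with $\zeta$ the Riemann zeta function,*
$$b'=b\;2^{1/12}\,e^{3\zeta'(-1)}\,R^{-1/4}\exp\Big\{-\frac12\sum_{k\ge1}k\psi_k^2\Big\}.$$

Zeros at which $\sigma$ changes sign are not covered. Also, the theorems apply to $K_k$ only when $\omega^kd\rho$ is again in our class, which is automatic for compact support but not in general.

In §II we write the Toda determinant as the determinant of a compression of $\sigma$ and deduce Theorem 2. In §III we extend the first-order formula for the general operator families of [W2] to admissible symbols, and prove Theorem 1. The gap is treated in §IV.

## II. The determinant as a compression

### 1. Statement of the result

Let $H_\pm\subset L^2(\mathbf R)$ be the Hardy spaces of the upper and lower half-planes, with projections $P_\pm$. Thus $P_+$ has kernel $-1/(2\pi i(\xi-\eta+i0))$. Functions are identified with multiplication operators, and $\|\cdot\|_1$ is the trace norm. For a unimodular function $U$ put
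$$\mathcal B(U)=\{h\in L^2:\ Uh\in H_+,\ \bar Uh\in H_-\}.$$
Its orthogonal complement is the closure of $\bar UH_-+UH_+$.

Take $U=e^{i(\alpha\xi+\theta)}$ and let $S$ be the orthogonal projection onto $\mathcal B(U)$. We shall prove that
$$\det(I+K_0)=\det(I+S\kappa S)=\det(I+\kappa S).\tag{2.1}$$
In other words, $\det(I+K_0)$ is the determinant of the compression of $\sigma$ to $\mathcal B(U)$. This space is a Sonine space in the sense of de Branges, and its connection with Bessel functions appears in Burnol's work [Bu]. We derive directly what we need.

### 2. Proof of the result

Let $K^\omega$ be the operator whose kernel is the integrand of (1.1) with $k=0$. In logarithmic variables it is a multiplication operator times a Fourier multiplier, both exponentially decaying, locally uniformly in $\omega$. So it is an analytic trace class valued function on $\mathcal D$ [S, Ch. 4].

Put $E_t(u)=e^{-t(u+1/u)}$ and $D_zf(u)=f(zu)$. Let $\mathcal C$ have kernel $1/(u+v)$; it commutes with $D_z$. For $z>0$,
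$$K^{-z}=E_tD_zE_t\,\mathcal C=D_{\sqrt z}\,E_{t'}\,\mathcal C\,D_{\sqrt z},\qquad t'=t(z^{1/2}+z^{-1/2}).$$
Hence $\|K^{-z}\|_1\le z^{-1/2}e^{-2\operatorname{Re}(t'-t)}\|E_t\mathcal C\|_1$. So (1.1) converges in trace norm for every $k$, locally uniformly in $\operatorname{Re}t>0$. Truncating $r$ and passing to the limit, we see that the $q_k$ solve the Toda system wherever the determinants are nonzero.

Let $Z=E_t\mathcal CE_t$, and let $\hat Z(\xi,\eta)$ be its kernel after the unitary Mellin transform $f\mapsto(2\pi)^{-1/2}\int u^{i\xi-1/2}f(u)\,du$. Transforming the identity
$$(u\partial_u+v\partial_v+1)\,Z(u,v)=-t\Big(1-\frac1{uv}\Big)E_t(u)E_t(v)$$
gives $\hat Z(\xi,\eta)=c(\xi)\,\tilde S(\xi,\eta)\,c(\eta)$, where $c=(\pi/\cosh\pi\xi)^{1/2}$ and
$$\tilde S(\xi,\eta)=\frac{\Phi(\xi)\overline{\Phi(\eta)}-\overline{\Phi(\xi)}\Phi(\eta)}{2\pi i(\xi-\eta)},\qquad\Phi(\xi)=\frac{\sqrt t}{c(\xi)}\int_0^\infty u^{i\xi-1/2}E_t(u)\,du.$$
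As an operator, $\tilde S=\bar\Phi P_+\Phi-\Phi P_+\bar\Phi$. We show that $\tilde S=S$.

Write $\nu=\frac12-i\xi$, so that $c^2=\pi/\sin\pi\nu$ and $U=t^{\nu-1/2}c/\Gamma(\nu)$. The integral defining $\Phi$ is twice the Macdonald function of order $1-\nu$ at $2t$, and so equals $c^2\,(I_{\nu-1}(2t)-I_{1-\nu}(2t))$. The series for $I_\nu$ gives
$$\Phi=Up-\bar U\bar q,\qquad p=\sum_{j\ge0}\frac{t^{2j}}{j!\,(\nu)_j},\qquad q=\sum_{j\ge0}\frac{t^{2j+1}}{j!\,(\nu)_{j+1}}.\tag{2.2}$$
The Wronskian relation $I_{\nu-1}I_{-\nu}-I_\nu I_{1-\nu}=\sin\pi\nu/(\pi t)$, at argument $2t$, says that $|p|^2-|q|^2=1$ on $\mathbf R$.

The upper half-plane is $\operatorname{Re}\nu>\frac12$, and there $p$ and $q$ are bounded and analytic. The continuations of $\bar p$, $\bar q$ and
$$U^2=t^{2\nu-1}\,\Gamma(1-\nu)/\Gamma(\nu)$$
are bounded there outside the discs $|\nu-j|<\frac14$, $j\in\mathbf Z$. For $U^2$ this follows from Stirling's formula in a strip, since replacing $\nu$ by $\nu+1$ multiplies it by $-t^2/\nu^2$. The functions $U\Phi=U^2p-\bar q$ and $U\bar\Phi=\bar p-U^2q$ are entire, by the integral for $\Phi$. By the maximum principle they are bounded in the whole upper half-plane.

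If $h\in UH_+$, then $\Phi h$ and $\bar\Phi h$ therefore lie in $H_+$. If $h\in\bar UH_-$, they lie in $H_-$. In both cases $\tilde Sh=0$. If $h\in\mathcal B(U)$, then (2.2) gives $P_+\Phi h=pUh$ and $P_+\bar\Phi h=-qUh$, so
$$\tilde Sh=(\bar\Phi Up+\Phi Uq)\,h=(|p|^2-|q|^2)\,h=h.$$
Thus $\tilde S=S$. From (2.2) we also get $S(\xi,\xi)=O(\log(2+|\xi|))$, and $|S(\xi,\eta)|^2\le S(\xi,\xi)S(\eta,\eta)$ by positivity.

The Mellin transform turns $D_z$ into multiplication by $z^{-1/2-i\xi}$. So for negative $\omega_j$, with $\xi_{n+1}=\xi_1$,
$$\operatorname{tr}K^{\omega_1}\cdots K^{\omega_n}=\operatorname{tr}\prod_j(D_{-\omega_j}Z)=\int_{\mathbf R^n}\prod_j(-\omega_j)^{-1/2-i\xi_j}\,c(\xi_j)^2\,S(\xi_j,\xi_{j+1})\,d\xi.$$
The domain $\mathcal D$ is connected and avoids $[0,\infty)$, and the two outer members are analytic in each $\omega_j\in\mathcal D$. They therefore agree on $\mathcal D^n$. For compactly supported $\rho$, integration gives $\operatorname{tr}K_0^n=\operatorname{tr}(S\kappa S)^n$ for all $n$, and so (2.1). The general case follows by truncating $r$, since $\|S\kappa S\|_1\le\int|\kappa(\xi)|S(\xi,\xi)\,d\xi$.

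### 3. Proof of Theorem 2

We give the argument for a general unimodular $U$, since it is needed again in §IV.

**Lemma 1.** *Let $S$ be the projection onto $\mathcal B(U)$, let $S^0=\bar UP_+U-UP_+\bar U$, and suppose $d=\|P_-U^2P_+\|_1<\infty$. Then $\|S-S^0\|_1\le2d$. If $\sigma\ge0$ is bounded and not a.e. zero, and $\kappa_2S^0\kappa_2$ is trace class, then $\det(I+\kappa S)>0$ and*
$$\Big|\frac{\det(I+\kappa S^0)}{\det(I+\kappa S)}-1\Big|\le e^{2d\|\kappa\|_\infty}-1.$$

*Proof.* Define $V:H_-\oplus H_+\to L^2$ by $V(f,g)=\bar Uf+Ug$. Then $VV^*=I-S^0$, and $Q=I-S$ projects onto the closure of the range of $V$. The matrix of $V^*V-I$ is off-diagonal, with entries $P_-U^2P_+$ and its adjoint. By the polar decomposition, $\Delta=S-S^0=VV^*-Q$ satisfies $\Delta=Q\Delta Q$ and $\|\Delta\|_1\le\|V^*V-I\|_1=2d$.

A nonzero element of $\mathcal B(U)$ is nonzero almost everywhere. So $S\sigma S$ is positive and injective on $\mathcal B(U)$. Being the identity plus a trace class operator, it is invertible there and has positive determinant. The quotient of the determinants equals $\det(I-Y\Delta)$, where
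$$Y=Q\big(\kappa-\kappa S(S\sigma S)^{-1}S\kappa\big)Q.$$
Since $S\kappa Q=S\sigma Q$, for $f$ in the range of $Q$ we have
$$\langle Yf,f\rangle=\min_{h\in\mathcal B(U)}\langle\sigma(f+h),f+h\rangle-\|f\|^2.$$
This lies between $(\inf\sigma-1)\|f\|^2$ and $(\sup\sigma-1)\|f\|^2$. Hence $\|Y\|\le\|\kappa\|_\infty$, and the lemma follows from $|\det(I+A)-1|\le e^{\|A\|_1}-1$. ∎

For $U=e^{i(\alpha\xi+\theta)}$ the operator $S^0$ is that of the introduction. In the upper half-plane $U^2$ has simple poles at $i(j+\frac12)$, $j\ge0$, with residues of modulus $t^{2j+1}/j!^2$. Subtracting the principal parts leaves a bounded analytic function. The operator $P_-(\xi-iy)^{-1}P_+$ has rank one and norm $1/(2y)$. Therefore
$$\|P_-U^2P_+\|_1\le d(t),\tag{2.3}$$
and Theorem 2 follows from (2.1) and Lemma 1.

## III. The admissible case

### 1. Statement of the result and outline of the proof

We first treat general operator families. Let $K$ be the convolution operator on $L^2(\mathbf R)$ with symbol $\kappa$. Let $\chi_\alpha$ and $\chi^\pm$ be the indicators of $(-\alpha,\alpha)$ and $\mathbf R^\pm$. Put $T_af(x)=f(x-a)$ and $W^\pm(\sigma)=I+\chi^\pm K\chi^\pm$.

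**Theorem 4.** *Let $\sigma$ be admissible and let*
$$K_\alpha=\chi_\alpha K\chi_\alpha+T_{-\alpha}L_-T_\alpha+T_\alpha L_+T_{-\alpha}+R_\alpha.$$
*Suppose that, for some $\delta>0$, the kernels $e^{\delta(\sqrt{|x|}+\sqrt{|y|})}L_\pm(x,y)$ are trace class and $\|R_\alpha\|_1=O(e^{-\delta\sqrt\alpha})$. Then*
$$\lim_{\alpha\to\infty}\frac{\det(I+K_\alpha)}{\det W_\alpha(\sigma)}=\det(I+W^+(\sigma)^{-1}L_-)\,\det(I+W^-(\sigma)^{-1}L_+),$$
*the determinants on the right being defined by (3.7).*

The first step in the singular case of [W2] reduces $K_\alpha$ to this form, with exponential bounds. The proof there continues with an explicit approximate inverse of $W_\alpha(\sigma)$. We work instead with the norm
$$\|h\|_\sigma^2=\int|\sigma|\,|h|^2\,d\xi,$$
in which the zeros do not disturb invertibility. Projections in weighted spaces were used for Toeplitz minors by Lyons [L], and finite corner perturbations of singular Toeplitz matrices were studied in [BFGM]. The weights $e^{\delta\sqrt{|x|}}$ come from the duality theory of the Smirnov class, due to Yanagihara and McCarthy; see [Mc].

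### 2. Asymptotics of $W_\alpha(\sigma)^{-1}$

We pass to Fourier transforms, with kernel $(2\pi)^{-1/2}e^{ix\xi}$, and write $\check h$ for the inverse transform. Then $\chi^\pm$ becomes $P_\pm$, $T_a$ becomes $e_a=e^{ia\xi}$, and $\chi_\alpha$ becomes the projection $P_\alpha$ onto the Paley–Wiener space $PW_\alpha$. So $W_\alpha(\sigma)=P_\alpha\sigma P_\alpha$ on $PW_\alpha$. In (1.3) we may assume that $\vartheta_0\in C_c^\infty$.

**Lemma 2.** *For every $\delta>0$ and $h\in H_\pm$ we have $\|e^{-\delta\sqrt{|x|}}\,\check h\|\le C_\delta\|h\|_\sigma$. Evaluation at a point of the corresponding open half-plane is continuous for $\|\cdot\|_\sigma$.*

*Proof.* Take $h\in H_+$, and let $w$ be the outer function with $|w|=|\sigma|^{1/2}$. Then $wh\in H_+$ has norm $\|h\|_\sigma$, which gives the second assertion.

Given $\eta>0$, split $\log|\sigma|$ into a bounded function and one of $L^1$ norm at most $\eta^2$. The Poisson formula gives $|w(\xi+iy)|^{-1}\le C_\eta e^{\eta^2/y}$. Hence
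$$\|e^{-yx}\check h\|=\|h(\cdot+iy)\|\le C_\eta e^{\eta^2/y}\|h\|_\sigma.$$
With $y=\eta/n$, the norm of $\check h$ on $(0,n^2)$ is at most $C_\eta e^{2\eta n}\|h\|_\sigma$. Choose $2\eta<\delta$ and sum over the intervals $((n-1)^2,n^2)$. The case of $H_-$ is symmetric. ∎

Let $X$ be the space of $f\in L^2$ such that $|\langle f,h\rangle|\le C\|h\|_\sigma$ for all $h\in H_+\cup H_-$. Its norm is $\|f\|$ plus the least such $C$. By Lemma 2 and the Schwarz inequality,
$$\|f\|_X\le C_\delta\|e^{\delta\sqrt{|x|}}\check f\|,\qquad\big\||\sigma|^{1/2}f\big\|_X\le C\|f\|.\tag{3.1}$$
Define $|f|_\alpha$ in the same way, with $h$ ranging over $PW_\alpha$. Since $e_{\pm\alpha}PW_\alpha\subset H_\pm$, Lemma 2 gives
$$|e_{\pm\alpha}f|_\alpha\le\|f\|_X,\qquad|f|_\alpha\le C_\delta e^{\delta\sqrt\alpha}\|f\|\quad\text{for every }\delta>0.\tag{3.2}$$

Let $\mathcal H_\pm$ be the closure of $H_\pm$ in $L^2(|\sigma|d\xi)$. The function $m=\exp(2iP_\pm\vartheta_0)$ has argument $\vartheta_0$, and multiplication by it is an automorphism of $\mathcal H_\pm$. Moreover
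$$\operatorname{Re}\langle\sigma h,mh\rangle=\int|\sigma|\,|m|\cos\vartheta_1\,|h|^2\ge c\,\|h\|_\sigma^2,\qquad c>0.$$
By the Lax–Milgram theorem, each $f\in X$ determines a unique $h_f\in\mathcal H_\pm$ with $\langle\sigma h_f,k\rangle=\langle f,k\rangle$ for all $k\in H_\pm$, and
$$\|h_f\|_\sigma\le C\sup_{k\in H_\pm}|\langle f,k\rangle|/\|k\|_\sigma.\tag{3.3}$$
Here $C$ depends only on $\vartheta_0$ and $\|\vartheta_1\|_\infty$. For $g\in X$ put $B_\pm(f,g)=\langle h_f,g\rangle$, the pairing being extended by continuity. These are the matrix elements of the inverse Wiener–Hopf operators.

**Lemma 3.** *For large $\alpha$, $W_\alpha(\sigma)$ is invertible, and $B_\alpha(f,g)=\langle W_\alpha(\sigma)^{-1}P_\alpha f,g\rangle$ satisfies $|B_\alpha(f,g)|\le C|f|_\alpha|g|_\alpha$. For $f,g\in X$,*
$$B_\alpha(e_{\mp\alpha}f,e_{\mp\alpha}g)\to B_\pm(f,g),\qquad B_\alpha(e_{\mp\alpha}f,e_{\pm\alpha}g)\to0.\tag{3.4}$$

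*Proof.* Since $W_\alpha(\sigma)-I$ is compact, the first sentence follows once we show that for large $\alpha$
$$\|h\|_\sigma\le C\sup_{k\in PW_\alpha}|\langle\sigma h,k\rangle|/\|k\|_\sigma\qquad(h\in PW_\alpha).\tag{3.5}$$
If this fails, then along a sequence $\alpha\to\infty$ there are $h_\alpha\in PW_\alpha$ with $\|h_\alpha\|_\sigma=1$ for which the supremum tends to $0$. The spaces $e_\alpha PW_\alpha$ increase and have dense union in $\mathcal H_+$. So any weak limit $h$ of $e_\alpha h_\alpha$ satisfies $\langle\sigma h,k\rangle=0$ for all $k\in\mathcal H_+$, and is zero. Thus $e_\alpha h_\alpha\to0$ weakly.

For $\operatorname{Im}z>0$, Lemma 2 now gives $\lambda_\alpha=e^{i\alpha z}h_\alpha(z)\to0$. The function $(h_\alpha-\lambda_\alpha e_{-\alpha})/(\xi-z)$ lies in $PW_\alpha$. Hence the $\|\cdot\|_\sigma$-distance from $h_\alpha/(\xi-z)$ to $PW_\alpha$ tends to $0$. The same holds for $\operatorname{Im}z<0$, by using $\mathcal H_-$.

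The functions $1/(\xi-z)$ span a dense subspace of $C_0(\mathbf R)$, and $e^{i\vartheta_0}-1\in C_0(\mathbf R)$. So there are $k_\alpha\in PW_\alpha$ with $\|k_\alpha-e^{i\vartheta_0}h_\alpha\|_\sigma\to0$. Then $\operatorname{Re}\langle\sigma h_\alpha,k_\alpha\rangle\ge\cos\|\vartheta_1\|_\infty-o(1)$. This contradiction proves (3.5).

For (3.4) with the upper signs, put $h^\alpha=e_\alpha W_\alpha(\sigma)^{-1}P_\alpha e_{-\alpha}f$. Then $\langle\sigma(h^\alpha-h_f),k\rangle=0$ for $k\in e_\alpha PW_\alpha$. By (3.5), $\|h^\alpha-h'\|_\sigma\le C\|h_f-h'\|_\sigma$ for every $h'$ in that space. Hence $h^\alpha\to h_f$ in $\mathcal H_+$, which gives the first limit.

The second expression is $\langle e_{-2\alpha}h^\alpha,g\rangle$. Fix $h'$ in one of the spaces $e_\alpha PW_\alpha$ with $\|h_f-h'\|_\sigma<\eta$. For large $\alpha$ we have $e_{-2\alpha}(h^\alpha-h')\in H_-$, so this part contributes at most $2\eta\|g\|_X$. The remainder $\langle e_{-2\alpha}h',g\rangle$ tends to $0$ by the Riemann–Lebesgue lemma. The lower signs are symmetric. ∎

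### 3. Proof of Theorem 4

Write $f\otimes g$ for $h\mapsto\langle h,g\rangle f$. If $A$ is invertible, $A-I$ is trace class and $\sum\|f_j\|\|g_j\|<\infty$, then
$$\frac{\det(A+\sum f_j\otimes g_j)}{\det A}=\det(\delta_{ij}+m_{ij}),\qquad m_{ij}=\langle A^{-1}f_j,g_i\rangle.\tag{3.6}$$
The right side is the sum of the principal minors of $(m_{ij})$. If $|m_{ij}|\le c_ic_j$, Hadamard's inequality bounds a principal minor of order $n$ by $n^{n/2}\prod c_j^2$. The series $\sum n^{n/2}x^n/n!$ is entire. This has two consequences:

1. When $\sum c_j^2$ stays bounded, a set of indices on which $\sum c_j^2\to0$ may be discarded in the limit.
2. When the $c_j$ are fixed and square summable, entrywise convergence implies convergence of the determinants.

Take $A=I+P_\alpha\kappa P_\alpha$, so that
$$\langle A^{-1}f,g\rangle=\langle(I-P_\alpha)f,g\rangle+B_\alpha(f,g)=O(|f|_\alpha|g|_\alpha).$$
By (3.1), each of $L_\pm$ is a sum $\sum f_j\otimes g_j$ with $\|f_j\|_X=\|g_j\|_X$ square summable. By the second inequality in (3.2), the terms of a singular value decomposition of $R_\alpha$ may be discarded.

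The operator $e_{\pm\alpha}(I-P_\alpha)e_{\mp\alpha}$ converges strongly to $P_\mp$, and $e_{\pm2\alpha}$ converges weakly to $0$. With (3.4), this shows that the entries coupling $L_+$ to $L_-$ tend to $0$. The limit of (3.6) is therefore the product of the two determinants
$$\det(I+W^\pm(\sigma)^{-1}L_\mp):=\det\big(\delta_{ij}+\langle P_\mp f_j,g_i\rangle+B_\pm(f_j,g_i)\big),\tag{3.7}$$
where $L_\mp=\sum f_j\otimes g_j$. When $W^\pm(\sigma)$ is invertible these are the usual determinants. ∎

### 4. The Toda operators

#### a. Existence of the limit in (1.4)

By (2.1), (2.3) and Lemma 1, $\det(I+K_0)=\det(I+\kappa(S^0+\Delta))$ with $\|\Delta\|_1=O(e^{-\alpha})$. Also
$$S^0=P_\alpha+e_\alpha M_+e_{-\alpha}+e_{-\alpha}M_-e_\alpha,\qquad M_\pm(\xi,\eta)=\pm\frac{e^{\pm i(\theta(\xi)-\theta(\eta))}-1}{2\pi i(\xi-\eta)}.$$
Fix $\varepsilon\in(0,1)$ with $\kappa=O(e^{-3\varepsilon|\xi|})$. Let $\mathcal A$ be the Banach space of functions analytic in $|\operatorname{Im}z|<\frac18$, with norm $\sup e^{-\varepsilon|z|}|F(z)|$.

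The kernels $M_\pm$ are analytic and of polynomial growth when both variables lie in the strip $|\operatorname{Im}z|\le\frac14$. With $F_z(\xi)=\cosh(\varepsilon\xi)/(z-\xi)$, Cauchy's formula on the boundary of that strip gives
$$M_\pm(\xi,\eta)=\frac1{(2\pi i)^2}\iint\frac{M_\pm(z,z')}{\cosh\varepsilon z\,\cosh\varepsilon z'}\,F_z(\xi)\,F_{z'}(\eta)\,dz\,dz'.$$
The integral converges absolutely in the projective tensor product of $\mathcal A$ with itself. So each of $M_\pm$ has the form $\sum F_j(\xi)\overline{G_j(\eta)}$, with $\|F_j\|_{\mathcal A}=\|G_j\|_{\mathcal A}$ square summable.

Next we check that $F\mapsto\kappa F$ and $F\mapsto\bar\kappa F$ are bounded from $\mathcal A$ to $X$. Choose a bounded interval outside which $|\sigma|\ge\frac12$. Let $\phi$ be a real compactly supported function, equal to $1$ on it, with $|\phi^{(n)}|\le C^{n+1}n!^2$. By Cauchy's estimates $\phi F$ obeys bounds of the same form. Its inverse transform is therefore $O(e^{-\delta\sqrt{|x|}})\|F\|_{\mathcal A}$ for some $\delta>0$. Also $|\kappa+\phi|\le C|\sigma|^{1/2}e^{-3\varepsilon|\xi|}$. So (3.1) applies to both terms of $\kappa F=(\kappa+\phi)F-\phi F$, and likewise for $\bar\kappa$.

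Now use (3.6) with $A=I+\kappa_1P_\alpha\kappa_2$. Then $\det A=\det W_\alpha(\sigma)$ and
$$\langle A^{-1}f,g\rangle=\langle f,g\rangle-B_\alpha(\kappa_2f,\bar\kappa_1g).$$
The terms coming from $\Delta$ may be discarded, by (3.2). The others have $f=\kappa_1e_{\pm\alpha}F_j$ and $g=\kappa_2e_{\pm\alpha}G_i$. By Lemma 3 and the Riemann–Lebesgue lemma,
$$\frac{\det(I+K_0)}{\det W_\alpha(\sigma)}\to\Lambda_+(\sigma)\Lambda_-(\sigma),\qquad\Lambda_\pm(\sigma)=\det\big(\delta_{ij}+\langle\kappa F_j,G_i\rangle-B_\mp(\kappa F_j,\bar\kappa G_i)\big),$$
where $F_j,G_j$ belong to $M_\pm$.

#### b. Evaluation of the limit

We show that for every admissible $\sigma$ with $\kappa=O(e^{-3\varepsilon|\xi|})$,
$$\Lambda_\pm(\sigma)=\exp\Big\{\frac1{2\pi}\int\theta'\log\sigma\,d\xi\Big\}.\tag{3.8}$$

We first prove a continuity property. Suppose that admissible symbols $\sigma_n$ tend to $\sigma$ a.e., with
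$$|\sigma_n-1|\le Ce^{-3\varepsilon|\xi|},\qquad|\sigma_n|\ge c\,|\sigma|\quad(c>0).$$
Suppose also that they satisfy (1.3) with the same $\vartheta_0$ and a common bound less than $\pi/2$. We claim that $\Lambda_\pm(\sigma_n)\to\Lambda_\pm(\sigma)$.

Let $X_n$ and $B^n_\pm$ belong to $\sigma_n$. The constant in (3.3) is uniform in $n$, and $\|f\|_{X_n}\le C\|f\|_X$. The function $(\sigma_n-\sigma)|\sigma_n|^{-1/2}$ is uniformly $O(e^{-3\varepsilon|\xi|})$ and tends to $0$ a.e. So by (3.1) and dominated convergence,
$$\|(\sigma_n-\sigma)F\|_{X_n}\to0\qquad(F\in\mathcal A\ \text{ or }\ F\in L^2),$$
and likewise for the conjugate symbols. These norms are also uniformly bounded in terms of the norm of $F$, so the entries of $\Lambda_\pm(\sigma_n)$ have uniform bounds $c_ic_j$.

It remains to show that $B^n_\pm(f,g)\to B_\pm(f,g)$ for fixed $f,g\in X$. Take $h'\in H_\pm$ with $\|h_f-h'\|_\sigma<\eta$. We have $B^n_\pm(\sigma_nh',g)=\langle h',g\rangle$, and for $k\in H_\pm$
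$$\langle f-\sigma_nh',k\rangle=\langle\sigma(h_f-h'),k\rangle+\langle(\sigma-\sigma_n)h',k\rangle.$$
The right side has modulus at most $(C\eta+o(1))\|k\|_{\sigma_n}$. By (3.3), $\limsup|B^n_\pm(f,g)-B_\pm(f,g)|\le C\eta$. This proves the claim.

Apply the claim first to
$$\log\sigma_n=\chi_{(-n,n)}\big(\max(\log|\sigma|,-n)+i(\vartheta_0+\vartheta_1)\big),$$
and then to the mollifications of a bounded, compactly supported $\log\sigma$. In both steps the right side of (3.8) converges as well. So it suffices to treat $\ell=\log\sigma\in C_c^\infty$. The Wiener–Hopf operators with symbol $e^{\mu\ell}$ are then invertible for all complex $\mu$, so $\Lambda_\pm(e^{\mu\ell})$ is entire in $\mu$. We may therefore assume that $\kappa\in C_c^\infty$ is uniformly small.

Replace $\theta$ by a real $C_c^\infty$ function agreeing with it on the support of $\kappa$. With $P=P_\mp$ and $V=e^{\pm i\theta}$, the operator $M_\pm=VPV^{-1}-P$ is now trace class, and
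$$\Lambda_\pm=\det\big[(I+\kappa_1P\kappa_2)^{-1}(I+\kappa_1(P+M_\pm)\kappa_2)\big].$$
Expanding the logarithm,
$$\log\Lambda_\pm=\sum_{n\ge1}\frac{(-1)^{n-1}}n\operatorname{tr}\big[V(\kappa P)^nV^{-1}-(\kappa P)^n\big].$$
Since $[\kappa,P]$ is trace class, so is $(\kappa P)^n-\kappa^nP$, and conjugation by $V$ does not change its trace. The $n$th trace above is therefore $\operatorname{tr}\kappa^nM_\pm=(2\pi)^{-1}\int\kappa^n\theta'$. This proves (3.8), and with it (1.4).

Finally, let $\sigma\ge0$ with $\int\log\sigma=-\infty$. By (2.1) the determinant does not decrease when $\sigma$ is replaced by $\sigma_n=\max(\sigma,1/n)$, which for $n\ge2$ is an admissible symbol of our class. By (1.4) and the first Szegő limit theorem, the determinant for $\sigma_n$ is $t^{a_n+o(1)}$, where $a_n=-\pi^{-1}\int\log\sigma_n\to\infty$. This completes the proof of Theorem 1.

#### c. Solutions with fractional powers of the logarithm

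Let $-1<\lambda<1$ and $y(z)=1-e^{z^2-2z}$. On the strip $0\le\operatorname{Re}z\le1$ we have $\operatorname{Re}y>0$, except for a simple zero at $z=0$. The function
$$N(z)=\pi^{-1}(\cos\pi z-1)\,(y(z)^\lambda-1)$$
is continuous on the strip, analytic inside, and has Gaussian decay. So $N(z)=\int e^{-zx}r(x)\,dx$, with $r$ and $e^{-x}r$ in $L^2$.

Take this $r$, and let $\rho_0$ be the mass $-1/\pi$ at $\omega=-1$. Both $d\rho$ and $\omega^{-1}d\rho$ are in our class, and the symbols of $K_0$ and $K_{-1}$ are
$$(1-\operatorname{sech}\pi\xi)\,(1-e^{-\xi^2-2i\xi})^\lambda\qquad\text{and}\qquad(1+\operatorname{sech}\pi\xi)\,(1-e^{-1-\xi^2})^\lambda.$$
The second is regular. The first has the form (1.5) with one singularity, at $0$, where $\gamma=1+\lambda/2$ and $\beta=-\lambda/2$. Hence (1.6) gives
$$e^{q_0(t)}\sim b_\lambda\,t^{a_\lambda}\,(\log t^{-1})^{1+\lambda}$$
for constants $a_\lambda$ and $b_\lambda\ne0$. At $\lambda=0$ this is the sinh-Gordon solution considered in [W2].

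## IV. The case of a gap

### 1. Reduction to an interval

Let $\tau$, $J$ and $\psi$ be as in Theorem 3. The function $\log\tau$ is analytic and exponentially decaying in a strip about $\mathbf R$, so $\psi$ is real analytic. The factor $\tau_+=\exp(P_+\log\tau)$ equals $\tau^{1/2}e^{i(\psi-\theta)}$. It and its inverse are bounded and analytic in the upper half-plane. Hence
$$\tau^{1/2}\,\mathcal B(U)=\mathcal B(U_1),\qquad U_1=e^{i(\alpha\xi+\psi)},$$
and $\tau^{1/2}(S\tau S)^{-1/2}$ is unitary from $\mathcal B(U)$ onto $\mathcal B(U_1)$. Let $S_1$ be the projection onto the latter space. Since $\sigma=\tau(1-\chi_J)$, formula (2.1) gives the exact factorization
$$\det(I+K_0)=\det(I+(\tau-1)S)\,\det(I-\chi_JS_1).\tag{4.1}$$
The first factor is the Toda determinant for $\tau$, and is asymptotic to $b\,t^a$.

To apply Lemma 1 to the second factor, write $U_1^2=(e_\alpha e^{2i\theta})(e_\alpha\tau^{-1})\,\tau_+^2$ and use
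$$P_-fgP_+=P_-fP_+gP_++P_-fP_-gP_+.$$
By (2.3), $\|P_-e_\alpha e^{2i\theta}P_+\|_1\le d(\sqrt t)$. The operator $P_-e_\alpha\tau^{-1}P_+=(P_-\tau^{-1}P_+)\,e_\alpha P_+$ tends to $0$ in trace norm, because its first factor is trace class and $(e_\alpha P_+)^*\to0$ strongly. Finally $P_-\tau_+^2P_+=0$. Thus $\|P_-U_1^2P_+\|_1\to0$.

Rescale $J$ to $[-1,1]$, keep the name $\psi$ for the rescaled function, and drop its constant term $\psi_0$. Put $s=R\alpha$ and $\Theta(x)=sx+\mu\psi(x)$ for $0\le\mu\le1$. Let $D(\mu)=\det(I-\mathcal K)$ on $L^2(-1,1)$, where
$$\mathcal K(x,y)=\frac{\sin(\Theta(x)-\Theta(y))}{\pi(x-y)}.$$
By Lemma 1 the second factor in (4.1) is asymptotic to $D(1)$. For the sine kernel, Krasovsky [Kr] and Ehrhardt [E] proved Dyson's formula
$$D(0)\sim2^{1/12}\,e^{3\zeta'(-1)}\,s^{-1/4}\,e^{-s^2/2}.$$
So Theorem 3 follows, by integration in $\mu$, once we show that uniformly for $0\le\mu\le1$
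$$\frac{d}{d\mu}\log D(\mu)=-\sum_{k\ge1}k\,\psi_k\Theta_k+O(s^{-1}),\qquad\Theta_k=s\,\delta_{k1}+\mu\psi_k.\tag{4.2}$$

### 2. Proof of (4.2)

We follow the Riemann–Hilbert method used for the sine kernel in [DIZ]. Let $\sigma_3=\operatorname{diag}(1,-1)$ and write
$$\mathcal K(x,y)=\frac{f(x)^Tg(y)}{x-y},\qquad f=\binom{e^{i\Theta}}{e^{-i\Theta}},\qquad g=\frac1{2\pi i}\binom{e^{-i\Theta}}{-e^{i\Theta}}.$$
Consider a matrix $Y$ analytic off $[-1,1]$, with $Y(\infty)=I$, at most logarithmic singularities at $\pm1$, and jump $Y_+=Y_-(I-2\pi ifg^T)$. By the theory of integrable operators [IIKS, DIZ], such a $Y$ exists exactly when $I-\mathcal K$ is invertible, and then
$$Y(z)=I+\int_{-1}^1\frac{F(x)g(x)^T}{z-x}\,dx,\qquad F=(I-\mathcal K)^{-1}f.$$

Partial fractions give $(I-\mathcal K)[F/(z-\cdot)]=Y(z)f/(z-\cdot)$. Also
$$\partial_\mu\mathcal K(x,y)=\frac1{2\pi}\oint\frac{\psi(z)\,f(x)^T\sigma_3\,g(y)}{(z-x)(z-y)}\,dz,$$
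over a fixed counterclockwise contour around $[-1,1]$ in the domain of analyticity of $\psi$. Substituting these in $-\operatorname{tr}(I-\mathcal K)^{-1}\partial_\mu\mathcal K$ gives
$$\frac d{d\mu}\log D(\mu)=\frac1{2\pi}\oint\psi(z)\operatorname{tr}\big(\sigma_3Y^{-1}Y'\big)\,dz.\tag{4.3}$$

Let $w=z-\sqrt{z^2-1}$, with $|w|<1$, and put $G=\sum_{k\ge1}\Theta_kw^k$. Then $G_++G_-=2\Theta$ on $(-1,1)$. The matrix $T=Ye^{iG\sigma_3}$ equals $I$ at infinity and has jump
$$\begin{pmatrix}0&1\\-1&2e^{-2\lambda(x)}\end{pmatrix},\qquad\lambda(\cos\varphi)=\sum_{k\ge1}\Theta_k\sin k\varphi.\tag{4.4}$$
Here $\lambda(x)=\sqrt{1-x^2}\,(s+\mu m(x))$, with $m$ real analytic on $[-1,1]$ and independent of $s$ and $\mu$. Away from $\pm1$ the jump is exponentially close to $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, which is the jump of
$$N(z)=\exp\Big(\frac{\mathsf J}{4i}\log\frac{z-1}{z+1}\Big).$$

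In a small fixed disc about $1$ put $v=\sqrt{z^2-1}\,(s+\mu m(z))$. For large $s$ the function $v^2$ is conformal there, $\operatorname{Re}v\ge0$, and $v_\pm=\pm i\lambda$ on the interval. With $h_1,h_2$ the two Hankel functions of order zero, set
$$\Psi(v)=\begin{pmatrix}h_1(v)&h_2(v)\\vh_1'(v)&vh_2'(v)\end{pmatrix}e^{-iv\sigma_3}.$$
The relations $h_1(ve^{i\pi})=-h_2(v)$ and $h_2(ve^{i\pi})=h_1(v)+2h_2(v)$ show that $\Psi$ has the jump (4.4). For large $v$ with $\operatorname{Re}v\ge0$,
$$\Psi(v)=v^{-\sigma_3/2}\,C\,(I+O(v^{-1})),$$
where $C$ is a constant invertible matrix and $v^{-\sigma_3/2}C$ has jump $\mathsf J$.

The matrix $NC^{-1}v^{\sigma_3/2}$ has no jump and is $O(|z-1|^{-1/2})$, so it is analytic in the disc. Therefore $NC^{-1}v^{\sigma_3/2}\Psi(v)$ has the jump (4.4), has a logarithmic singularity at $1$, and equals $N(I+O(s^{-1}))$ on the boundary of the disc. The substitution $z\to-z$, with conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, preserves $N$ and the form of (4.4). It gives the corresponding local solution at $-1$.

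Divide $T$ on the right by these local solutions in the discs, and by $N$ outside them. The resulting problem has jumps $I+O(s^{-1})$ on a fixed contour, uniformly in $\mu$. By the small-norm theorem it is solvable for large $s$, so $D(\mu)\ne0$. If the discs lie inside the contour of (4.3), then $T=(I+O(s^{-1}))N$ in a neighborhood of that contour.

Since $N^{-1}N'$ is a multiple of $\mathsf J$ and $\operatorname{tr}\sigma_3\mathsf J=0$, we obtain
$$\operatorname{tr}(\sigma_3Y^{-1}Y')=-2iG'+O(s^{-1}).$$
Finally, $\psi=\frac12\sum\psi_k(w^k+w^{-k})$ near the interval, and the contour runs clockwise in the $w$-plane. So $\oint\psi\,dG=-\pi i\sum k\psi_k\Theta_k$. Substitution in (4.3) gives (4.2), and Theorem 3 is proved. ∎

## References

[BFGM] A. Böttcher, L. Fukshansky, S. R. Garcia and H. Maharaj, *Toeplitz determinants with perturbations in the corners*, arXiv:1406.7594.

[Bu] J.-F. Burnol, *Scattering, determinants, hyperfunctions in relation to $\Gamma(1-s)/\Gamma(s)$*, arXiv preprint, 2006.

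[BW] E. L. Basor and H. Widom, *Wiener-Hopf determinants with Fisher-Hartwig symbols*, arXiv:math/0205198.

[DIZ] P. Deift, A. Its and X. Zhou, *A Riemann-Hilbert approach to asymptotic problems arising in the theory of random matrix models, and also in the theory of integrable statistical mechanics*, Ann. of Math. **146** (1997) 149–235.

[E] T. Ehrhardt, *Dyson's constant in the asymptotics of the Fredholm determinant of the sine kernel*, Commun. Math. Phys. **262** (2006) 317–341.

[GGH] P. Gavrylenko, A. Grassi and Q. Hao, *Connecting topological strings and spectral theory via non-autonomous Toda equations*, arXiv:2304.11027.

[GIL1] M. A. Guest, A. R. Its and C.-S. Lin, *Isomonodromy aspects of the tt\* equations of Cecotti and Vafa III*, arXiv:1707.00259.

[GIL2] M. A. Guest, A. R. Its and C.-S. Lin, *The tt\*-Toda equations of $A_n$ type*, arXiv:2302.04597.

[IIKS] A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, *Differential equations for quantum correlation functions*, Int. J. Mod. Phys. B **4** (1990) 1003–1037.

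[KKMST] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, *Riemann-Hilbert approach to a generalised sine kernel and applications*, Commun. Math. Phys. **291** (2009) 691–761.

[Ko] K. K. Kozlowski, *Truncated Wiener-Hopf operators with Fisher-Hartwig singularities*, arXiv:0805.3902.

[Kr] I. V. Krasovsky, *Gap probability in the spectrum of random matrices and asymptotics of polynomials orthogonal on an arc of the unit circle*, Int. Math. Res. Not. (2004) 1249–1272.

[L] R. Lyons, *Szegő limit theorems*, arXiv:math/0205052.

[Mc] J. E. McCarthy, *Common range of co-analytic Toeplitz operators*, J. Amer. Math. Soc. **3** (1990) 793–799.

[S] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Amer. Math. Soc., 2005.

[TW] C. A. Tracy and H. Widom, *Asymptotics of a class of solutions to the cylindrical Toda equations*, Commun. Math. Phys. **190** (1998) 697–721.

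[W1] H. Widom, *Some classes of solutions to the Toda lattice hierarchy*, Commun. Math. Phys. **184** (1997) 653–667.

[W2] H. Widom, *Asymptotics of a class of operator determinants with application to the cylindrical Toda equations*, arXiv:nlin/0605021.
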